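\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\A}{\mathrm{A}}
\renewcommand{\S}{\mathrm{S}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title{The sharp greedy ratio for primitive groups with alternating socle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b(G)$ be the base size of a permutation group $G$, and let $\GG(G)$ be the largest size of a base found by the greedy algorithm. We prove that $\GG(G)<2b(G)$ for every almost simple primitive group $G$ with alternating socle. With finitely many exceptions these groups satisfy $\GG(G)<\gamma\, b(G)$, where $\gamma=1+\max_p p\log_2((1-p)/p)=1.4017\ldots$, and this constant is best possible.
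\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a permutation group on a finite set $\Omega$. A set of points is a \emph{base} if only the identity fixes all of them, and $b(G)$ denotes the least size of a base. One can build a base greedily: while the pointwise stabiliser of the chosen points is non-trivial, add a point from one of its longest orbits. Ties may be broken arbitrarily, and $\GG(G)$ denotes the largest size of a base obtained in this way. Blaha~\cite{blaha} proved that $\GG(G)=O(b(G)\log\log|\Omega|)$, and that the double logarithm is needed in general. In 1999 Cameron proposed that primitivity should remove it.

\begin{conj}[Cameron~\cite{cam}]
The ratio $\GG(G)/b(G)$ is bounded as $G$ ranges over the finite primitive groups.
\end{conj}

The ratio is $1$ for primitive groups of odd order~\cite{soluble} and for almost simple primitive groups with sporadic socle~\cite{sporadic}. Huang and Roney-Dougal~\cite{diag} have shown that its largest value on groups of diagonal type is $4/3$.

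Our subject is the family $\mathcal F$ of almost simple primitive groups with socle $\A_n$. By a theorem of Burness, Guralnick and Saxl~\cite{bgs}, each $G\in\mathcal F$ satisfies one of the following, where $[n]=\{1,\dots,n\}$:
\begin{itemize}
\item[(a)] $G$ is $\S_n$ or $\A_n$ acting on the $r$-subsets of $[n]$, with $2r<n$;
\item[(b)] $G$ is $\S_n$ or $\A_n$ acting on the partitions of $[n]$ into $k$ parts of size $l$;
\item[(c)] $b(G)=2$;
\item[(d)] $n\le12$, and either $n=6$ or a point stabiliser is primitive on $[n]$.
\end{itemize}
Base sizes in case (a) are determined in~\cite{dvrd,mesp}, and in case (b) in~\cite{ms}. The closest earlier work is that of del Valle and Roney-Dougal~\cite[Theorem 1.2]{greedy}. They prove that $\GG(G)\le 11b(G)$ for $G\in\mathcal F$, leaving out case (a) with $n<4r^2$, and they suggest that the true constant is below $2$. We confirm this for the whole family, and find the optimal constant up to finitely many groups. Put
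\[
\rho(p)=1+p\log_2\frac{1-p}{p},\qquad \gamma=\max_{0<p\le1/2}\rho(p)=1.4017\ldots.
\]
The function $\rho$ is strictly concave, and attains its maximum only at $p^*=0.2178\ldots$.

\begin{thm}\label{main}
Let $\mathcal F$ be the family of all almost simple primitive groups with alternating socle.
\begin{itemize}
\item[(i)] Every $G\in\mathcal F$ satisfies $\GG(G)<2b(G)$.
\item[(ii)] All but finitely many $G\in\mathcal F$ satisfy $\GG(G)<\gamma\, b(G)$.
\item[(iii)] Let $G$ be as in \textup{(a)}, with $n\to\infty$ and $r/n\to p\in(0,1/2]$. Then every greedy base has size $(\rho(p)+o(1))b(G)$. In particular, \textup{(ii)} fails for every constant smaller than $\gamma$.
\end{itemize}
\end{thm}

Thus the extremal groups lie in the range omitted from~\cite{greedy}, and their ratio exceeds anything that occurs in diagonal type. We know of no exception to (ii), but have not proved that there is none. The least constant valid for all of $\mathcal F$ therefore lies in $[\gamma,2)$.

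Throughout, $m$ is the size of a given greedy base, and $G_t$ is the stabiliser of its first $t$ points. If $G$ is transitive and $b(G)\le2$ then $m=b(G)$. Small groups are handled by an observation from~\cite{blaha}.

\begin{lemma}\label{small}
Let $G$ be transitive and non-trivial. If $|G_1|\le7920$, or if some two-point stabiliser has order at most $216$, then $\GG(G)<2b(G)$.
\end{lemma}
\begin{proof}
We may assume that $b=b(G)\ge3$. For $1\le t<m$ the group $G_t$ has a base of size at most $b-1$, so it has an orbit of length at least $|G_t|^{1/(b-1)}$. Hence
\[
|G_{t+1}|\le\min\{|G_t|/2,\ |G_t|^{1-1/(b-1)}\}.
\]
Iterating from $|G_1|\le 7920$ or from $|G_2|\le216$, and rounding down each time, gives $m\le5,7,9,10$ for $b=3,4,5,6$ respectively. Halving alone gives $m\le13$, which suffices for $b\ge7$.
\end{proof}

In case (d), the list of primitive groups of degree at most $12$ shows that $|G_1|\le7920$ unless $(G,G_1)=(\A_{12},\mathrm M_{12})$. For that pair let $g$ be a $3$-cycle. If $y$ and $y^g$ both lie in $\mathrm M_{12}$, then $y^{-1}y^g$ moves at most six points, and so is trivial. Therefore $|\mathrm M_{12}\cap \mathrm M_{12}^g|=|C_{\mathrm M_{12}}(g)|=95040/440=216$. So Lemma~\ref{small} covers the finitely many groups in (d). We treat case (a) in Section~\ref{sec:sub} and case (b) in Section~\ref{sec:part}. Theorem~\ref{main} then follows from Theorems~\ref{subsets} and~\ref{partitions}.

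\section{$\S_n$ and $\A_n$ on $r$-subsets}\label{sec:sub}

Let $G$ be $\S_n$ or $\A_n$ acting on $r$-sets, where $n\ge5$ and $1\le r<n/2$. Write $b=b(G)$, $p=r/n$ and $q=n/r$. Set $\eps=1$ for $\S_n$ and $\eps=2$ for $\A_n$. Define
\[
h(y)=-y\ln y-(1-y)\ln(1-y),\qquad u(y)=-\ln(1-y).
\]
Then $\rho(p)=1+(h(p)-u(p))/\ln2$. The derivative of $h(y)/y$ is $-u(y)/y^2$, so $h(y)/y$ is decreasing.

A sequence of $t$ subsets gives each point of $[n]$ a \emph{word} in $\{0,1\}^t$, recording which subsets contain it. The \emph{weight} of the point is the number of ones in its word. Points with the same word form a \emph{cell}. The stabiliser of the sequence in $\S_n$ is the product of the symmetric groups on the cells. So the sequence is a base for $G$ precisely when there are more than $n-\eps$ cells.

We begin with estimates for $b$. The arguments for (i), (ii) and (iv) are classical for separating systems; see Katona~\cite{katona}.

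\begin{lemma}\label{lower}
\begin{itemize}
\item[(i)] $\ln n\le b\,h(p)+(\ln4)/n$.
\item[(ii)] $br\ge k(n+1-\eps)-\sum_{i<k}(k-i)\binom bi$ for every integer $k\ge1$. In particular, $b\ge2(n-\eps)/(r+1)$.
\item[(iii)] If $1/5\le p\le1/4$, then $b\,h(p)\ge\ln n+\frac12\ln b-O(1)$.
\item[(iv)] If $n\to\infty$ with $p$ bounded away from $0$, then $b\sim\ln n/h(p)$.
\end{itemize}
\end{lemma}
\begin{proof}
Take a base of size $b$. The word of a uniformly random point has entropy at least $\ln n-(\ln4)/n$, and each letter has entropy $h(p)$. This gives (i). The weights of the points sum to $br$, at least $n+1-\eps$ different words occur, and at most $\binom bi$ of these have weight $i$. This gives (ii).

For (iii), put $\pi_i=p^i(1-p)^{b-i}$ and $Z_i=\ln(n\sqrt b\,\pi_i)$. Since $\binom bi\pi_i=O(1/\sqrt b)$, the number of points of weight $i$ is at most $2\binom bi=O(ne^{-Z_i})$. The $Z_i$ form an arithmetic progression whose difference has absolute value at least $\ln3$. Hence the mean over all points of $Z_i$, where $i$ is the weight, is at most $O(\sum_{Z_i>0}Z_ie^{-Z_i})=O(1)$. The mean weight is $bp$, so this mean equals $\ln n+\frac12\ln b-b\,h(p)$.

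For (iv), fix $\eta>0$, and let $b'=\lceil(1+\eta)\ln n/h(p)\rceil$ and $i=\lfloor b'p\rfloor$. For large $n$, both $\binom{b'}i$ and $\binom{b'}{i+1}$ exceed $n$. So there are $n$ distinct words of length $b'$ with total weight $b'r$. Choose them to minimise the sum of the squares of the numbers of ones in the various positions. Suppose that one position has at least two more ones than another. Then some word has the pattern $10$ in these positions, while the word with this pattern reversed is absent. Reversing it lowers the sum of squares, a contradiction. So every position has $r$ ones, and $b\le b'$. Now use (i).
\end{proof}

Fix a greedy base $\Delta_1,\dots,\Delta_m$. After $t$ steps let $N_t$ be the number of cells, let $M_t$ be the largest cell size, and let $E_t=\sum s\ln s$, summed over the sizes $s$ of the cells. At step $t$, a cell of size $s$ that meets $\Delta_t$ in $j$ points has \emph{type} $(s,j)$. It is \emph{split} if $0<j<s$.

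For $\S_n$ the algorithm maximises $\prod\binom sj$. A non-trivial product of symmetric groups has half of its elements in $\A_n$, so the options for $\A_n$ are the same, except perhaps at the last step. Replacing $\Delta_m$ if necessary, we may assume that every step maximises this product. Call a step \emph{halving} if $\sum\lfloor s/2\rfloor\le r$, and \emph{ordinary} otherwise. Part (i) of the next lemma restates \cite[Lemma 2.2]{greedy}.

\begin{lemma}\label{step}
\begin{itemize}
\item[(i)] There is $x_t\in(0,1/2]$ such that $(s+1)x_t-1\le j\le(s+1)x_t$ for every cell at step $t$. Consequently
\[
\frac r{n+N_{t-1}}\le x_t\le\frac{r+N_{t-1}}{n+N_{t-1}}.
\]
\item[(ii)] At a halving step $|j-s/2|\le1/2$ for every cell, so $M_t=\lceil M_{t-1}/2\rceil$.
\item[(iii)] At an ordinary step $j\le s/2$ for every cell, and every split cell satisfies
\[
M_t-1\le\Big(1-\frac{j-1}{s-1}\Big)(M_{t-1}-1).
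\]
\end{itemize}
\end{lemma}
\begin{proof}
Moving one point of $\Delta_t$ from one cell to another cannot increase the product. This says that $j/(s+1)\le(j'+1)/(s'+1)$ for all types $(s,j)$ and $(s',j')$. So we may take $x_t=\max j/(s+1)$.

At a halving step $\sum\lfloor s/2\rfloor\le r<\sum\lceil s/2\rceil$, so all the binomial coefficients can be maximised at once. This proves (ii). At an ordinary step some cell has $j'<\lfloor s'/2\rfloor$. Then $x_t<1/2$, so $j\le s/2$ for every cell. In both cases $x_t\le1/2$, and (i) follows.

By (i), both parts of a cell of size $s$ have size at most $(s+1)(1-x_t)$. So, with $M=M_{t-1}$, every split cell at an ordinary step gives
\[
M_t-1\le M-(M+1)\frac j{s+1}\le(M-1)\Big(1-\frac{j-1}{s-1}\Big).
\]
The second inequality is an equality for $M=s$, and persists for $M>s$ because $j/(s+1)\ge(j-1)/(s-1)$.
\end{proof}

Splitting a cell of type $(s,j)$ lowers $E_t$ by $s\,h(j/s)$. For $1\le j\le s/2$ we have
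\begin{equation}\label{gain}
s\,h(j/s)\ge j\ln4\qquad\text{and}\qquad s\,h(j/s)\ge(s-1)\,h\Big(\frac{j-1}{s-1}\Big)+\ln\frac sj .
\end{equation}
The first inequality holds because $h(y)/y$ is decreasing. The second is Gibbs' inequality applied to $(j-1)\ln\frac sj+(s-j)\ln\frac s{s-j}$.

Every step must now make progress either on $E_t$ or on $M_t$. The resulting bound is similar in spirit to Graham's bound for list scheduling~\cite{graham}. For a real number $K\ge5$, put
\[
\beta=\frac1{2+\ln K},\quad \alpha=(K+\tfrac12)\beta,\quad C=1-\beta\ln4,\quad \phi(s)=\beta s\ln s+C(s-1),
\]
with $\phi(0)=0$. For $1\le t<m$, let $\delta_t=\alpha\ln\big((M_{t-1}-1)/(M_t-1)\big)\ge0$.

\begin{prop}\label{potential}
At each step $t<m$, every cell satisfies
\begin{equation}\label{cell}
\phi(s)-\phi(j)-\phi(s-j)\ge j(1-\delta_t).
\end{equation}
Consequently
\begin{equation}\label{bound}
m\le1+\alpha\ln(n-1)+\frac{\phi(n)-\eps}r.
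\end{equation}
\end{prop}
\begin{proof}
The left side of \eqref{cell} is non-negative, and equals $\beta s\,h(j/s)+C$ for a split cell. At a halving step $\delta_t\ge\alpha\ln2>1$, so assume that the step is ordinary. The case $j=0$ is trivial, and the case $j=1$ follows from the first inequality in \eqref{gain}.

Let $j\ge2$ and $y=(j-1)/(s-1)$. Then $y\ge j/(2s)$, and $\delta_t\ge\alpha u(y)$ by Lemma~\ref{step}(iii). Since $u(y)\ge2y/(2-y)\ge y$,
\[
\beta\frac{h(y)}y+\alpha u(y)=\beta\Big(\ln\frac1y+\Big(\frac1y-\frac12\Big)u(y)+Ku(y)\Big)\ge\beta\Big(\ln\frac1y+1+Ky\Big)\ge1 .
\]
The second inequality in \eqref{gain} now gives
\begin{align*}
\beta s\,h(j/s)+C+j\delta_t&\ge(j-1)+\beta\Big(\ln\frac sj+\frac{Kj}{2s}\Big)+C\\
&\ge(j-1)+\beta\Big(1+\ln\frac K2\Big)+C=j+1-\beta(1+\ln8)\ge j.
\end{align*}

Sum \eqref{cell} over all cells and all $t<m$. We have $\sum_t\delta_t\le\alpha\ln(n-1)$. Also $\phi(s)\ge s-1$, so after step $m-1$ the values of $\phi$ on the cells sum to at least $n-N_{m-1}\ge\eps$. This proves \eqref{bound}.
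\end{proof}

Our first application is the uniform bound.

\begin{prop}\label{two}
We have $m<2b$.
\end{prop}
\begin{proof}
Each step increases the number of cells, so $m\le n-\eps$. By Lemma~\ref{lower}(ii), this settles $r\le2$. For $r=3$ we need only $m<n-\eps$. Consider the first step $t\ge2$ that is not an ordinary step taking all three points from one cell. Before it, $\Delta_1$ is still a cell, and there is a second cell of size at least $3$. So $t\le m$, and step $t$ splits at least two cells. If $t<m$ then $m+1\le N_{m-1}\le n-\eps$, and if $t=m$ then $m\le N_{m-1}\le n-4$.

Now let $r\ge4$, so that $b\ge1.6q-0.8$ by Lemma~\ref{lower}(ii). If $b\le3$ then $n\le9$ and Lemma~\ref{small} applies, so let $b\ge4$. Take $K=\max\{5,q/4\}$. Then $(\alpha/q+\beta)\ln4<C+1$, so \eqref{bound} and Lemma~\ref{lower}(i) give
\[
m\le\sigma b+Cq+1,\qquad\text{where }\sigma=(\alpha+\beta q)h(1/q).
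\]
Suppose that $m\ge2b$, so that $(2-\sigma)b\le Cq+1$.

If $q\ge20$, then $h(1/q)\le(1+\ln q)/q$ gives $\sigma\le1.275+\beta/2$. Also $b\ge1.56q$. It follows that $(0.131+0.6\beta)q\le1$, which is false.

So $q<20$ and $K=5$. One-variable calculus shows that on $[2,20]$ the function $\sigma=(q+5.5)h(1/q)/(2+\ln5)$ has maximum $1.499\ldots$, near $q=2.91$. Hence $b\le2+1.232q$. With $b\ge1.6q-0.8$, this forces $b\le11$.

Put $\nu=n+2-\eps$. Since $\phi(n+1)\ge\phi(n)+1$, inequality \eqref{bound} gives
\[
m\le U(\nu,r):=1+\alpha\ln(\nu-1)+(\phi(\nu)-2)/r .
\]
Lemma~\ref{lower}(ii) with $k=2$ and $k=3$ gives
\[
\nu\le\min\Big\{\frac{br+b+4}2,\ \frac{br+2b+6+\binom b2}3\Big\}.
\]
We also have $\nu>2r$ and $1.232\,\nu\ge(b-2)r$. These conditions exclude $b=11$, and bound $r$ as in the table below. The last row is obtained by evaluating $U$, for each permitted $r$, at the largest permitted integer $\nu$.
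\[
\begin{array}{c|ccccccc}
b&4&5&6&7&8&9&10\\\hline
r\le&8&11&8&7&6&5&4\\
U<&7.92&9.5&11&12.5&13.5&14.6&15.7
\end{array}
\]
In each case $m<2b$, a contradiction.
\end{proof}

We turn to the sharp constant, starting with small densities.

\begin{prop}\label{sparse}
If $q\to\infty$, then $\limsup m/b\le7/5$.
\end{prop}
\begin{proof}
We pass to subsequences freely. Take $K=q/\ln q$, so that $\beta\sim1/\ln q$ and $\alpha=o(\beta q)$. Put $\theta=\ln n/\ln q\ge1$. By \eqref{bound} and Lemma~\ref{lower}(i),
\[
m\le(1+o(1))(\theta+1)q\qquad\text{and}\qquad b\ge(1-o(1))\theta q .
\]
If $r/q\to\infty$, then Lemma~\ref{lower}(ii) with $k=3$ gives $b\ge(3-o(1))q$, and so $m/b\le4/3+o(1)$. We may therefore assume that $r/q\to c<\infty$. Then $m\le(3+o(1))q$.

\medskip\noindent\underline{\textbf{Case $r\le n^{1/3}$:}}
Here $\theta\le3/2$ and $b\ge(2r/(r+1)-o(1))q$. If $r\to\infty$, then $m/b\le5/4+o(1)$. If $r$ is constant then $\theta\to1$, which gives $m/b\le4/3+o(1)$ for $r\ge3$. If $r=1$ then $m=b$.

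For $r=2$ we recall a known example, which we believe is due to Cameron. The algorithm chooses disjoint pairs while at least six points are uncovered. After that $n-N_t=n/2+O(1)$, and all but $O(1)$ of the remaining steps split two cells. So $m=3n/4+O(1)$, and $m/b\le9/8+o(1)$.

\medskip\noindent\underline{\textbf{Case $r>n^{1/3}$:}}
Let $X$ be the set of points whose final weight is at least $2$. Then $|X|\ge n-m-2=n-O(q)$. For $v\in X$, let $j_v$ be the size of the cell of $v$ just after $v$ is chosen for the second time.

In total, points are chosen for the first or second time on at most $2n$ occasions. To count the other choices, sum \eqref{cell} over the cells of weight at least $2$. All these cells descend from those measured by the $j_v$. Since $r\alpha\ln n=o(n)$, we obtain
\begin{equation}\label{third}
(m-1)r\le2n+\sum_{v\in X}\frac{\phi(j_v)}{j_v}+o(n)\le2n+\sum_{v\in X}\Big(1-\frac1{j_v}+\beta\ln j_v\Big)+o(n).
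\end{equation}

Suppose that $\mu>r$ points have weight at most $1$ before step $t$. They lie in at most $m$ cells. Summing Lemma~\ref{step}(i) over these cells gives $x_t/(1-x_t)\le(r+m)/(\mu-r)$. Hence every cell at this step satisfies
\begin{equation}\label{birth}
j\le(s+1-j)\frac{x_t}{1-x_t}\le(s+1-j)\frac{r+m}{\mu-r}.
\end{equation}
List $X$ in order of the time of second choice. The $i$th point has $\mu\ge n-i+1$. We bound $j_v$ by \eqref{birth} when $i\le n-r$, and by $r$ otherwise.

A cell of weight $1$ is created with some size $a\le r$, and these sizes $a$ sum to at most $n$. Since $(s+1-j)^j\le s!/(s-j)!$, the factors $s+1-j$ belonging to the points of this cell have product at most $a!\le(r!)^{a/r}$. Therefore
\begin{align*}
\sum_{v\in X}\ln j_v&\le\frac nr\ln r!+n\ln(r+m)-\ln n!+O(q\ln n)\\
&=n\ln\frac{r(r+m)}n+o(n)\le n\ln(c+3)+o(n).
\end{align*}
By the AM--GM inequality, $\sum1/j_v\ge n/(c+3)-o(n)$. As $\beta\to0$, inequality \eqref{third} becomes
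\[
m\le\Big(3-\frac1{c+3}+o(1)\Big)q.
\]

Let $b/q\to\kappa$. Lemma~\ref{lower}(ii) with $k=2$ and $k=3$ gives $\kappa\ge2$ and $c(3-\kappa)\le\kappa^2/2$. If $\kappa\ge15/7$ then $3\le7\kappa/5$, and we are done. Otherwise convexity gives $c\le\kappa^2/(6-2\kappa)\le2+5(\kappa-2)$, and so
\[
3-\frac1{c+3}\le3-\frac1{5(\kappa-1)}\le\frac{14}5+\frac{\kappa-2}5\le\frac{7\kappa}5.\qedhere
\]
\end{proof}

At positive density, the algorithm separates most points almost as fast as an optimal base does. However, it leaves a large cell behind, and no later step can do better than halve this cell.

\begin{prop}\label{dense}
If $n\to\infty$ with $p$ bounded away from $0$, then $m\sim\rho(p)\ln n/h(p)$.
\end{prop}
\begin{proof}
Fix a small $\eta>0$, and let $T=\lfloor(1-\eta)\ln n/h(p)\rfloor$. For large $n$ we have $T<b\le m$. Let $\pi_t$ be the probability measure on $\{0,1\}^t$ under which the letters are independent and the $i$th letter is $1$ with probability $x_i$. Let $s_v$ be the number of points with word $v$.

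By Lemma~\ref{step}(i), the two one-letter extensions $v'$ of $v$ satisfy $(s_v+1)z-1\le s_{v'}\le(s_v+1)z$, with $z=x_t$ and $z=1-x_t$ respectively. Also $p/2\le x_t\le1/2$. Induction therefore gives
\begin{equation}\label{product}
(n+1)\pi_t(v)-1\le s_v\le n\pi_t(v)+2q .
\end{equation}

We claim that $x_t=p+O(1/\ln n)$ uniformly for $t\le T$. Let $t<T$, and suppose that $h(x_i)\le(1+\eta/4)h(p)$ for all $i\le t$. Under $\pi_t$, the variable $-\ln\pi_t(v)$ has mean at most $(1-3\eta/4)\ln n$ and variance $O(\ln n)$. By Chebyshev's inequality, the words with $\pi_t(v)\ge n^{-1+\eta/2}$ have total measure $1-O(1/\ln n)$. There are at most $n^{1-\eta/2}$ of them, so by \eqref{product} they account for all but $O(n/\ln n)$ points. Thus $N_t=O(n/\ln n)$, and Lemma~\ref{step}(i) gives $x_{t+1}=p+O(1/\ln n)$. For large $n$ this renews the supposition, so the claim follows by induction.

At time $T$ the mean of $-\ln\pi_T(v)$ is $(1-\eta+o(1))\ln n$. The same argument then shows that all but $o(n)$ points have words with $n^{-1+\eta/2}\le\pi_T(v)\le n^{-1+2\eta}$. By \eqref{product},
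\[
E_T\le(2\eta+o(1))\,n\ln n .
\]
The all-zero word has the largest measure, and $Tu(p)\le(1-\eta)\ln n$. So \eqref{product} also gives
\[
\ln M_T=\ln n-Tu(p)+o(\ln n).
\]

We always have $M_t\ge M_{t-1}/2$, and $M_m\le2$. Hence $m\ge T+\log_2M_T-1$. In the other direction, at most $\lceil\log_2M_T\rceil$ of the steps after time $T$ are halving. By \eqref{gain}, at most $E_T/(r\ln4)=O(\eta\ln n)$ of them are ordinary. So
\[
m=T+\log_2M_T+O(\eta\ln n)=\rho(p)\frac{\ln n}{h(p)}+O(\eta\ln n).
\]
Now let $\eta\to0$.
\end{proof}

To obtain a strict inequality near $p^*$, we need a much smaller error term.

\begin{prop}\label{sharp}
If $p\ge1/5$, then $m\le\rho(p)\ln n/h(p)+16$.
\end{prop}
\begin{proof}
Put $a=1/\ln2$ and $\beta'=p(1-au(p))/h(p)>0$. Let $g(y)=\beta'h(y)/y+au(y)$, so that $g(p)=1$. Since $(1-y)u(y)\le y$,
\[
g'(y)\ge\frac{ay-\beta'}{y(1-y)}.
\]
The inequality $ap\ge\beta'$ is equivalent to $h(p)+u(p)\ge\ln2$, which holds for $p\ge1/5$. Hence $g(y)\ge1$ for $p\le y\le1/2$.

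We show that
\[
\Psi_t=\frac{\beta'E_t+3(n-N_t)}r+\log_2(M_t-1)
\]
falls by at least $1$ at each step $t<m$. This is clear for a halving step. Suppose that an ordinary step splits $\theta r$ cells, where $0<\theta\le1$. Let $y$ be the largest value of $(j-1)/(s-1)$ among them, and let $y'=\max\{y,p\}$. Over the split cells we have $\sum(j-1)=(1-\theta)r$, so \eqref{gain} gives $E_{t-1}-E_t\ge(1-\theta)r\,h(y')/y'$. By Lemma~\ref{step}(iii) and $g(y')\ge1$,
\[
\Psi_{t-1}-\Psi_t\ge(1-\theta)(1-au(y'))+3\theta+au(y)\ge1+2\theta-a(u(y')-u(y)).
\]
If $y\ge p$ we are done. Otherwise $(1-\theta)r\le yn$, so $p-y\le\theta p$. Then $a(u(p)-u(y))\le a\theta p/(1-p)\le2\theta$, as required.

Therefore $m-1\le\Psi_0\le(\beta'q+a)\ln n+3q$. Finally, $\beta'q+a=\rho(p)/h(p)$ and $q\le5$.
\end{proof}

\begin{thm}\label{subsets}
Parts \textup{(i)--(iii)} of Theorem~\ref{main} hold for the actions on $r$-subsets.
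\end{thm}
\begin{proof}
Part (i) is Proposition~\ref{two}. Part (iii) follows from Proposition~\ref{dense} and Lemma~\ref{lower}(iv).

If (ii) fails, there is a sequence of groups with $m\ge\gamma b$ and $n\to\infty$, along which $p$ converges. Since $\gamma>7/5$, Proposition~\ref{sparse} shows that the limit is positive. By (iii), it is $p^*$. So eventually $1/5\le p\le1/4$. Proposition~\ref{sharp} and Lemma~\ref{lower}(iii) then give
\[
m\le\gamma\Big(b-\frac{\ln b}{2h(p)}\Big)+O(1)<\gamma b
\]
for large $n$, a contradiction.
\end{proof}

\section{$\S_n$ and $\A_n$ on partitions}\label{sec:part}

Let $G$ be $\S_n$ or $\A_n$ acting on the partitions of $[n]$ into $k\ge2$ parts of size $l\ge2$, where $n=kl\ge6$. Write $b=b(G)$. The \emph{cells} of a sequence of partitions are the parts of their common refinement. A base has at least $n-1$ cells, so
\begin{equation}\label{blow}
b\ge\lceil\log_kl\rceil+1.
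\end{equation}

Call $(k,l)$ \emph{small} if $l\ge3$ and one of the following holds:
\[
k=2,\ l\le9;\qquad k=3,\ l\le13;\qquad 4\le k\le6,\ l\le10k;\qquad k=7,\ l\le4.
\]
For all other pairs we use the bounds of del Valle and Roney-Dougal~\cite[Propositions 3.1, 3.8--3.12, 3.14, 3.15 and 3.17]{greedy}. These give $\GG(G)\le4$ when $l=2$. When $l\ge3$ and $(k,l)$ is not small, they give
\begin{equation}\label{known}
\GG(G)\le\lceil\log_k(l+3)\rceil+1\ \ (k\ge8),\qquad\GG(G)\le\lceil\log_k(l+4k)\rceil+1\ \ (k\le7).
\end{equation}
The constant $11$ in~\cite{greedy} arises from small pairs, and it is these that we must treat.

\subsection{Cells and their symmetries}

Fix a greedy base $\cP_1,\dots,\cP_m$. After $t$ steps, let $a_t$ be the largest cell size, let $H_t$ be the stabiliser in $\S_n$, and let $Y_t$ be the product of the symmetric groups on the cells. Then $Y_t\trianglelefteq H_t$, and we put $K_t=H_t/Y_t$.

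As in~\cite{cdvrd,greedy}, we describe a pair of partitions by its $k\times k$ matrix of intersection sizes. Every non-negative integer matrix with line sums $l$ occurs. The group $K_2$ is its \emph{symmetry group}, consisting of the pairs of row and column permutations that preserve it.

We first show that a small stabiliser is quickly reduced to the identity.

\begin{lemma}\label{finish}
Let $k,l\ge3$. If $|G_t|\le k+1$ then $m\le t+1$, and if $|G_t|\le k^2+k+1$ then $m\le t+2$.
\end{lemma}
\begin{proof}
Let $g\in\S_n$ move a point $x$, and let $B$ be the part containing $x$ in a uniformly random partition. If $g$ fixes the partition, then either $x^g\in B$, or $B^g$ is a second part. Given $B$ with $x^g\notin B$, there are $\binom{n-l-1}{l-1}>n$ equally likely possibilities for the part containing $x^g$. So $g$ fixes the partition with probability less than
\[
\frac{l-1}{n-1}+\frac{n-l}{n(n-1)}=\frac1k .
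\]
Averaging gives $|G_{t+1}|-1<(|G_t|-1)/k$ whenever $G_t\ne1$, and both claims follow.
\end{proof}

A new partition is \emph{equitable} if it divides every cell into $k$ possibly empty pieces whose sizes differ by at most $1$. An equitable division minimises $|Y_t|$. Let $\omega_t\ge1$ be the ratio of $|Y_t|$ to this minimum. Then $\omega_t$ is a product of ratios, one for each old cell, each at least $1$.

Suppose that a cell of size at most $ek$ yields a piece of size $a\ge e$ at step $t$. Moving points one at a time from that piece to a smallest piece shows that
\begin{equation}\label{cost}
\omega_t\ge c(e,a):=\prod_{i=e+1}^a\frac ie .
\end{equation}

Call time $t\ge2$ \emph{good} if $k\nmid l$, or if for some $i\in\{1,2\}$ at least $k-1$ parts of $\cP_i$ contain a cell of size not divisible by $k$. If a time is good, then so are all later times.

\begin{lemma}\label{budget}
Let $t<m$ be good. If $a_t>k$ then $\omega_{t+1}|K_{t+1}|\le|K_t|$. If $a_t\le k$ then $|G_{t+1}|\le|K_t|$.
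\end{lemma}
\begin{proof}
We construct an equitable partition $\cP$ whose parts, regarded as $k$ colours, cannot be permuted non-trivially by $Y_t$. Take $i=1$ in the definition of good, without loss of generality. List each part of $\cP_1$ cell by cell, and colour its points cyclically with the residues modulo $k$.

If $k\nmid l$, start the $j$th part with colour $j$. Each colour is then used $l$ times, and different colours have different vectors of intersection sizes with the parts of $\cP_1$.

If $k\mid l$, each part uses every colour equally often, so we may permute the colours independently in each part. A part containing a cell of size not divisible by $k$ can be made to distinguish any two chosen colours, by their frequencies in that cell. Hence $k-1$ such parts suffice to distinguish all the colours.

It follows that $|(H_t)_{\cP}|$ is at most $|K_t|$ times the equitable minimum. If $a_t\le k$, that minimum is $1$. If $a_t>k$, every possible new stabiliser contains a transposition, so the algorithm minimises $|H_{t+1}|$ for $\A_n$ as well as for $\S_n$.
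\end{proof}

\subsection{Proof of Theorem~\ref{partitions}}

To bound $\omega_2|K_2|$ we exhibit matrices for comparison, most of them adapted from~\cite[Section 3.2]{greedy}. In this subsection $q=\lfloor l/k\rfloor$, and $J$ is the all-ones matrix. For $q\ge1$ put $z=1+1/q$ and $w=1+1/(q+1)$.

For $2\le s\le k-2$, let $R_s$ be the circulant matrix whose $i$th row has ones in columns $i,\dots,i+s-1$ and zeros elsewhere. Two rows share $s-1$ ones exactly when they are cyclically adjacent. So the symmetry group of $R_s$ is dihedral of order $2k$.

\begin{lemma}\label{compare}
Let $3\le k\le6$ and $q\ge1$. Some intersection matrix has $\omega_2|K_2|\le D$, where
\[
D=\begin{cases}z^2w&\text{if }k\nmid l,\ k\le4,\\ z^4w&\text{if }k\nmid l,\ k\ge5,\\ 2z^2&\text{if }k\mid l,\ k=3,\\ z^{\max\{5,k\}}w&\text{if }k\mid l,\ k\ge4.\end{cases}
\]
\end{lemma}
\begin{proof}
We use $qJ+F$, where $F$ has line sums $s=l-qk$ and entries in $\{-1,0,1,2\}$. Each entry $-1$ contributes a factor $z$ to $\omega_2$, and each entry $2$ a factor $w$. Put
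\[
F_3=\begin{pmatrix}0&-1&2\\1&1&-1\\0&1&0\end{pmatrix},\qquad
F_5=\begin{pmatrix}-1&0&0&0&2\\1&0&-1&1&0\\0&1&1&-1&0\\0&0&1&0&0\\1&0&0&1&-1\end{pmatrix}.
\]
For $s=1$ and $k=3,4,5,6$, take $F=F_3$, $F_3\oplus(1)$, $F_5$ and $F_5\oplus(1)$ respectively. For $s=k-1$, subtract these matrices from $J$.

For $s=0$, let $L_d$ be the $d\times d$ matrix with first row $(2,0,\dots,0,-1,-1)$ and last row $(-1,0,\dots,0,1)$, whose $i$th row for $1<i<d$ has $-1,1$ in columns $i-1,i$ and zeros elsewhere. For $k=4,5,6$ take $F=L_4$, $L_4\oplus(0)$ and $L_5\oplus(0)$ respectively.

All these matrices have trivial symmetry group. Indeed, one entry occurs exactly once, and starting from it one identifies the rows and columns in turn.

For $s=0$ and $k=3$, take $F=\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)\oplus(0)$, which has two symmetries. Finally, for $2\le s\le k-2$, add $\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$ to the top left corner of $R_s$. The entries $-1$ and $2$ identify the first two rows and columns. So any symmetry preserves $R_s$ and fixes two adjacent rows, and is therefore trivial.
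\end{proof}

If $l>k$, the second step minimises $|H_2|$, so the greedy choice itself satisfies $\omega_2|K_2|\le D$.

\begin{lemma}\label{good}
If $(k,l)$ is small and $l>k\ge3$, then time $2$ is good.
\end{lemma}
\begin{proof}
Suppose not. Then $l=qk$ with $2\le q\le10$, and the intersection matrix has at least two rows, and at least two columns, consisting of multiples of $k$. Call such lines \emph{divisible}. The ratio $\omega_2$ is the product over the rows $(n_1,\dots,n_k)$ of their \emph{costs} $\prod n_j!/q!^k$.

Let $k=3$, so $q\le4$. The column sums force all three rows to be divisible. Each costs at least $9/2$ if $q=2$, and at least $15/8$ if $q=4$. If $q=3$, either some row costs at least $20$, or $|K_2|=36$. In each case $\omega_2|K_2|>D$, a contradiction.

Let $k\ge4$, so $D<z^{k+2}$. A non-constant row costs at least $z$. A non-constant divisible row costs at least $z^5$, as one checks for $2\le q\le10$ on the most nearly constant such row; the closest cases are $(8,4,4,4)$ and $(12,8,8,8)$. Let $d$ be the number of constant rows, so that $|K_2|\ge d!$. If some divisible row is non-constant, then
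\[
\omega_2|K_2|\ge d!\,z^{k-d+4}\ge z^{k+2}>D.
\]
So divisible rows are constant, and likewise for columns. Then $k\mid q$, so $z\le5/4$, and there are at least two constant rows and two constant columns. Hence $\omega_2|K_2|\ge2\,d!\,z^{k-d}>z^{k+2}$, again a contradiction.
\end{proof}

\begin{prop}\label{smallpairs}
If $(k,l)$ is small, then $m<2b$.
\end{prop}
\begin{proof}
\underline{\textbf{Case $k=2$:}}
If $l\le4$, then $|G_1|\le1152$ and Lemma~\ref{small} applies. Let $5\le l\le9$, so $b\ge4$ by \eqref{blow}. A $2\times2$ intersection matrix has four symmetries if it is constant, and two otherwise. Hence the greedy matrix has entries $(l\pm1)/2$ for odd $l$, and $l/2\pm1$ for $l\in\{6,8\}$. Thus $|K_2|=2$ and $a_2\le5$.

If $l\ne6$, then time $2$ is good and $\omega_3|K_3|\le2$. If $l=6$, divide the cells according to
\[
\begin{pmatrix}3+1&1+1\\0+2&2+2\end{pmatrix}.
\]
The stabiliser has order $48$ and the equitable minimum is $16$, so $\omega_3|K_3|\le3$. Time $3$ is good, since otherwise both cells of size $2$ remain whole and $\omega_3\ge4$.

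In all cases $a_3\le4$. A cell of size at least $3$ at time $4$ would force $\omega_3\omega_4\ge3$, and $\omega_3\omega_4\ge9/2$ if $l=6$. Both contradict Lemma~\ref{budget}. So $a_4\le2$, and that lemma gives $|G_5|\le3$. Hence $m\le6$.

\medskip\noindent\underline{\textbf{Case $3\le l\le k$:}}
By Lemma~\ref{small}, it suffices to find a two-point stabiliser of order at most $216$. For $l\le k-2$, use $R_l$. For $l=k$, Lemma~\ref{compare} gives order at most $96$. For $l=k-1$, the matrix $J-(F\oplus I_{k-3})$, where $F$ has rows $(1,1,-1)$, $(0,0,1)$, $(0,0,1)$, gives order $8(k-3)!\le48$.

\medskip
From now on $l>k$ and $3\le k\le6$, so $b\ge3$. Let $T\ge2$ be least with $a_T\le k$. By Lemmas~\ref{budget}--\ref{good},
\begin{equation}\label{chain}
\omega_2\cdots\omega_t|K_t|\le D\quad(2\le t\le T),\qquad\text{and}\qquad|G_{T+1}|\le|K_T|.
\end{equation}
The number $D$ decreases with $q$, and is bounded above as follows.
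\[
\begin{array}{c|ccccc}
q&1&2&3&4&5\\\hline
k\nmid l,\ k\le4&6&3&2.3&1.9&1.7\\
k\nmid l,\ k\ge5&24&6.8&4&3&2.5\\
k\mid l,\ k=3&-&4.5&3.6&3.2&-\\
k\mid l,\ k=4,5&-&10.2&5.3&3.7&3\\
k\mid l,\ k=6&-&15.2&7.1&4.6&3.5
\end{array}
\]

\noindent\underline{\textbf{Case $k<l\le k^2$:}}
If $T=2$, then $|G_3|\le D\le k^2+k+1$, so $m\le5$ by Lemma~\ref{finish}. Suppose that $T>2$. Put $e=\lceil l/k\rceil\le k$, and let $\lambda=3$ if $k=3$ and $\lambda=k+2$ otherwise. The table shows that $D<\lambda\,c(e,k+1)$, while $\omega_2\ge c(e,k+1)$ by \eqref{cost}. Hence $\omega_3|K_3|<\lambda$.

Since $c(e,2k+1)>\lambda\,c(e,k+1)>D$, we have $a_2\le2k$. Since $c(2,k+1)\ge\lambda$, it follows that $a_3\le k$. So $|G_4|\le k+1$ by \eqref{chain}, and again $m\le5$.

\medskip\noindent\underline{\textbf{Case $l>k^2$:}}
Here $b\ge4$ and $D<4$, and we apply \eqref{cost} and \eqref{chain} repeatedly. For $k\ge4$, the numbers $c(10,16)$, $c(4,8)$ and $c(2,5)$ all exceed $4$. So $a_2\le15$, $a_3\le7$ and $a_4\le4$, unless time $T$ is reached earlier. For $k=3$, the numbers $c(5,9)$ and $c(3,6)$ exceed $4$, so $a_2\le8$ and $a_3\le5$. Then $a_4\ge4$ would force $\omega_3\omega_4\ge c(3,4)\,c(2,4)=4$.

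Thus $T\le4$ and $|G_{T+1}|\le3$, so $m\le6$.
\end{proof}

\begin{thm}\label{partitions}
Every action of $\S_n$ or $\A_n$ on partitions into parts of equal size satisfies $\GG(G)<2b(G)$. All but finitely many satisfy $\GG(G)\le\frac43b(G)$.
\end{thm}
\begin{proof}
Proposition~\ref{smallpairs} covers the finitely many small pairs. For any other pair we may assume that $b\ge3$. If $l=2$, then $\GG(G)\le4\le b+1$. If $l\ge3$, the argument of the relevant logarithm in \eqref{known} is at most $kl$, so $\GG(G)\le b+1$ by \eqref{blow}. In both cases $\GG(G)\le4b/3$.
\end{proof}

\end{document}
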